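\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\kt}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Toric Einstein five-manifolds]{Toric Einstein five-manifolds with conical singularities: volume minimization without the K\"ahler condition}
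\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the volume of every torus-invariant Einstein metric on a toric contact five-manifold. The cone angles are arbitrary, and no compatibility with the contact structure is assumed. The bound is the largest volume of a conical Sasaki-Einstein metric with smaller or equal angles, and only Sasaki-Einstein metrics attain it. We also show that the Martelli--Sparks--Yau minimum is a min-max value of the Einstein-Hilbert action over all invariant Riemannian metrics. The volume bound fails in dimension seven.
\end{abstract}

\maketitle

\section{Introduction}

Toric Sasaki-Einstein metrics are governed by a convex function of finitely many variables. Martelli--Sparks--Yau \cite{MSY} showed that the Reeb vector field minimizes the volume, and Futaki--Ono--Wang \cite{FOW} proved that the minimizer carries an Einstein metric. De Borbon and Legendre \cite{dBL} allowed conical singularities along the toric divisors. They determined the angles that occur and showed that their family contains every toric Ricci-flat \emph{K\"ahler} cone of this kind.

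The same manifolds also carry invariant Einstein metrics that are not Sasakian, for instance those of \cite{WZ,HSY,CLPP}. It is natural to ask what the volume function says about them, and how it singles out the Sasaki-Einstein metrics among all Einstein metrics. In dimension four, toric Einstein metrics have recently been studied in \cite{Liu,LS,BL,CD,Oz,CS}. In particular, Li--Sun \cite{LS} classified them when $b_2^+\le 1$, by means of identities for the self-dual Weyl curvature. That tool is not available in dimension five.

In this paper we show that, in dimension five, volume minimization is a Riemannian principle. It bounds the volume of every invariant Einstein metric from below, and the equality case forces the metric to be Sasakian.

\subsection{Main results}

Let $\bT=\R^3/2\pi\Z^3$, with Lie algebra $\kt$. Let $S$ be a compact toric contact five-manifold of Reeb type, that is, the link of a toric K\"ahler cone of complex dimension three \cite{Ler}. Its moment cone is
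\[
C=\{p\in\kt^*\ |\ \ell_a(p)=\langle p,v_a\rangle\ge0,\ a=1,\dots,d\},
\]
with primitive normals $v_a$ listed in cyclic order. The field $v_a$ vanishes on a three-dimensional submanifold $\Sigma_a\subset S$. On the interior $C_0^*$ of the dual cone we have the volume function
\[
\vol(\xi)=6\pi^3\,\big|\{p\in C\ |\ \langle p,\xi\rangle\le1\}\big| .
\]
It is strictly convex, homogeneous of degree $-3$, and tends to $+\infty$ at $\p C^*$. A Sasaki metric with Reeb vector $\xi$ has volume $\vol(\xi)$.

For $\beta\in\R^d_{>0}$ put $w_a=v_a/\beta_a$. Let $\cM_\beta$ be the space of all $\bT$-invariant Riemannian metrics on $S$ with cone angle $2\pi\beta_a$ along $\Sigma_a$ (Definition \ref{def:M}). For $\beta=(1,\dots,1)$ these are the smooth invariant metrics. \emph{Einstein} will always mean $\Ric=4g$.

The angles' cone $\cB$ consists of those $\beta$ for which some $\gamma\in\kt^*$ satisfies $\langle\gamma,w_a\rangle=1$ for all $a$. In our normalization, the theorem of de Borbon--Legendre \cite[Theorems 1.1 and 1.2]{dBL} reads as follows. There is a toric Sasaki-Einstein metric with angles $2\pi\beta_a$ if and only if $\beta\in\cB$. This metric $g_\beta$ is unique up to isometry, and its Reeb vector minimizes $\vol$ on $\{\langle\gamma,\xi\rangle=3\}$.

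For arbitrary $\beta$ we define
\begin{equation}\label{eq:V}
V(\beta)=\min\{\vol(\xi)\ |\ \xi\in C_0^*\cap\operatorname{conv}(3w_1,\dots,3w_d)\}.
\end{equation}
If $\beta\in\cB$ then $V(\beta)=\Vol(g_\beta)$. In general (Lemma \ref{lem:V})
\[
V(\beta)=\max\{\Vol(g_{\beta'})\ |\ \beta'\in\cB,\ \beta'_a\le\beta_a\text{ for all }a\}.
\]

\begin{theorem}\label{thm:1}
Let $\beta\in\R^d_{>0}$ and let $g\in\cM_\beta$ be Einstein. Then
\[
\Vol(g)\ \ge\ V(\beta).
\]
Equality holds if and only if $\beta\in\cB$ and $g$ is isometric to the Sasaki-Einstein metric $g_\beta$.
\end{theorem}

The proof gives more. Any $g\in\cM_\beta$ determines a vector in the Reeb cone,
\begin{equation}\label{eq:xi}
\xi_g=\frac{3\sum_a\Vol(\Sigma_a)\,v_a}{\sum_a\beta_a\Vol(\Sigma_a)} .
\end{equation}
It also determines two convex polygons with parallel edges. One is the cross section $Q$ of $C$ cut out by $\xi_g$. The other, $P$, has its edge lengths prescribed by the numbers $\Vol(\Sigma_a)$. Let $\mu\ge1$ be the square of their mixed area divided by $|P||Q|$. We show that every Einstein $g$ satisfies
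\begin{equation}\label{eq:refined}
\Vol(g)\ \ge\ \vol(\xi_g)\,\sqrt{\frac{\mu^3}{2\mu-1}} .
\end{equation}

Theorem \ref{thm:1} goes in the direction opposite to Bishop's inequality. It shows that Einstein metrics invariant under a fixed action of this kind cannot collapse, although they can when the action varies \cite{WZ}. It applies to smooth metrics on every toric contact five-manifold of Reeb type, including those which admit no smooth Sasaki-Einstein metric.

Our second result concerns all invariant metrics. Consider the normalized Einstein-Hilbert action
\[
\cV(g)=\Big(\frac1{20}\int_SR_g\,dv_g\Big)_+^{5/2}\Vol(g)^{-3/2}.
\]
It is scale invariant, and it equals the volume when $g$ is Einstein. We say that two metrics in $\cM_\beta$ have the same \emph{type} if they induce the same conformal structure on the polygon $S/\bT$ and their orbit volume functions are proportional.

\begin{theorem}\label{thm:2}
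Let $\beta\in\R^d_{>0}$.
\begin{enumerate}
\item An Einstein metric in $\cM_\beta$ is the unique maximum of $\cV$ in its type, up to scale and isometry.
\item Every type contains a metric with $\cV\ge V(\beta)$.
\item If $\beta\in\cB$, then
\[
\min_{\mathfrak c}\ \sup_{g\in\mathfrak c}\ \cV(g)=V(\beta),
\]
where $\mathfrak c$ runs over all types. A type attains the minimum if and only if it contains a Sasaki-Einstein metric.
\end{enumerate}
\end{theorem}

Thus, for $\beta\in\cB$, the Sasaki-Einstein metric solves a variational problem whose statement involves no contact or complex structure.

\begin{corollary}\label{cor:3}
Suppose that $\beta=(1,\dots,1)\in\cB$, and let $g$ be a smooth invariant Einstein metric. The following are equivalent:
\begin{enumerate}
\item $g$ is equivariantly isometric to the Futaki--Ono--Wang metric;
\item $\Vol(g)\le V(\beta)$;
\item the orbit polygons of the two metrics are conformally equivalent, by a map preserving each edge.
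\end{enumerate}
\end{corollary}

\subsection{Orbit polygons, types and K\"ahler comparison metrics}

The proofs combine two facts. The first is that the action is concave on each type, so that an Einstein metric is a maximum there. This comes from the convexity of the energy of maps into a symmetric space of non-compact type, which is a familiar tool in general relativity, see \cite{SZ}. A min-max scheme for diagonal toric metrics in dimension four is developed by Chu--Stern \cite{CS}.

The second fact is the main new step:

\smallskip
\emph{Every type contains a metric which is transversally K\"ahler, with harmonic curvature form and a Killing field of constant length.}
\smallskip

To find this metric we solve a linear equation on the orbit polygon and pass to conjugate functions, as in Donaldson's form of the Joyce construction \cite{Don2}. The convexity of $C$ enters through an argument of Rad\'o--Kneser--Choquet type, compare \cite{AN}. The action of the resulting metric depends only on $P$ and $Q$, and Minkowski's inequality concludes the proof. Quadratic forms of Lorentzian signature in the areas of invariant submanifolds also appear in the four-dimensional uniqueness proof of \cite{LS}.

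The strongest statement one could hope for is that $g_\beta$ is the \emph{only} Einstein metric in $\cM_\beta$ when $\beta\in\cB$. We do not prove this. Theorem \ref{thm:1} reduces it to the upper bound $\Vol(g)\le V(\beta)$, which we obtain only under the hypothesis (3) of Corollary \ref{cor:3}. We make no claim about existence for $\beta\notin\cB$.

\section{Invariant conical metrics in action-angle coordinates}

\subsection{Basic example}

Let $S$ be the five-sphere, with $v_1,v_2,v_3$ the standard basis. The link of the product of three flat cones of angles $2\pi\beta_a$ is
\[
\sum_a\big(dr_a^2+\beta_a^2r_a^2\,d\theta_a^2\big),\qquad r_1^2+r_2^2+r_3^2=1 .
\]
Its Reeb vector is $w_1+w_2+w_3$ and its volume is $\pi^3\beta_1\beta_2\beta_3=V(\beta)$. In the angular coordinates $\beta_a\theta_a$, which are dual to the $w_a$, this metric is locally the smooth round one. We take this property as the general definition.

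\subsection{Invariant metrics}

We identify $\Pi=S/\bT$ with a cross section of $C$. It is a polygon with edges $E_a=\{\ell_a=0\}$, and the union of the free orbits is $\Pi^\circ\times\bT$. We put $r_a=\sqrt{\ell_a}$. By $C^\infty(\Pi)$ we mean the functions that are smooth up to the boundary of the polygon. By Whitney's theorem, these are locally the smooth functions of the $r_a$ and of a tangential variable that are even in each $r_a$.

Near an interior point of $E_a$, complete $w_a$ to a basis of $\kt$, with dual coordinates $\theta^1,\theta^2,\theta^3$. Let $s$ be a coordinate along the edge, and consider the map
\[
(r_ae^{i\theta^1},\,s,\,\theta^2,\,\theta^3)\in\C\times\R^3 .
\]
Near the vertex $E_a\cap E_{a+1}$, complete $w_a,w_{a+1}$ to a basis and consider
\[
(r_ae^{i\theta^1},\,r_{a+1}e^{i\theta^2},\,\theta^3)\in\C^2\times\R .
\]
We call these maps the \emph{local models}.

\begin{definition}\label{def:M}
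$\cM_\beta$ is the set of invariant metrics on $\Pi^\circ\times\bT$ which, near every point of $\p\Pi$, are pulled back from a smooth metric in the local model.
\end{definition}

The metrics of \cite{dBL} belong to this class. Any $g\in\cM_\beta$ can be written as
\[
g=h+G_{ij}(d\theta^i+\alpha^i)(d\theta^j+\alpha^j),
\]
where the metric $h$, the matrix $G$ and the one-forms $\alpha^i$ live on $\Pi^\circ$. Determinants on $\kt$ are normalized by the lattice $\Z^3$. We set
\[
\rho=\sqrt{\det G},\qquad u=\log\rho,\qquad A=\tfrac12G^{-1}dG .
\]
Then $\Vol(g)=(2\pi)^3\int_\Pi\rho\,da$, where $da$ is the area form of $h$. The type of $g$ is given by the conformal class of $h$ and by $\rho$ up to a constant factor. Unless we say otherwise, $\nabla$, $\dv$, $\Delta$ and $*$ refer to $h$.

\begin{lemma}\label{lem:bdry}
In a local model, let $D$ be the matrix $\operatorname{diag}(r_a,1,1)$ at an edge, or $\operatorname{diag}(r_a,r_{a+1},1)$ at a vertex.
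\begin{enumerate}
\item In the coordinates $(r_a,s)$, respectively $(r_a,r_{a+1})$, the metric $h$ extends smoothly across the boundary, and the extension is invariant under the reflections.
\item $G=D\hat GD$, where $\hat G$ is smooth and positive definite in the same coordinates. On $\{r_a=0\}$, the row of $\hat G$ corresponding to $w_a$ vanishes off the diagonal, and its diagonal entry is $|dr_a|_h^{-2}$.
\item $\rho/\prod_ar_a$ is a positive element of $C^\infty(\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_a=r_ae^{i\theta}$ denote the complex coordinates of the model, and restrict to the slice on which they are real. There $h^{-1}$ is the restriction of $g^{-1}$ to the span of the $d\operatorname{Re}\zeta_a$ and, at an edge, of $ds$. Moreover $w_a/r_a=\p/\p\operatorname{Im}\zeta_a$. This gives smoothness and positivity. Rotation by $\pi$ in the $\zeta_a$-plane induces the reflection, so $h$ is invariant and $\det\hat G$ is even. At $\zeta_a=0$, rotation invariance forces the $\zeta_a$-plane to be conformally Euclidean and orthogonal to the other coordinate directions.
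\end{proof}

Let $\nu$ be the inward unit normal along $\p\Pi$. Define
\begin{equation}\label{eq:m}
m_a=\int_{E_a}\p_\nu\rho\ ds_h=\frac{\beta_a\Vol(\Sigma_a)}{(2\pi)^2}>0 .
\end{equation}
On invariant functions the Laplacian of $g$ is $Lf=\rho^{-1}\dv(\rho\nabla f)$.

\begin{lemma}\label{lem:poisson}
Let $c_a\in\R$ and $\psi\in C^\infty(\Pi)$. The equation $Lf=\psi$ has a solution with $f-\sum_ac_a\log r_a\in C^\infty(\Pi)$ if and only if
\[
\int_\Pi\psi\rho\,da=-\sum_ac_am_a .
\]
\end{lemma}

\begin{proof}
Near an edge, $\rho\sqrt{\det h}=r_a\Theta$ with $\Theta$ even and positive. Also $h^{rr}$ is even and $h^{rs}$ is odd. Hence
\[
L\log r_a=\frac{\p_r(\Theta h^{rr})+\p_s(\Theta h^{rs})}{r_a\Theta}
\]
is smooth and even. The computation at a vertex is the same. By Stokes' theorem, $\int(L\log r_a)\rho\,da=-m_a$. This reduces the statement to the case $c_a=0$, where the condition is clearly necessary.

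The norms $\int f^2\rho\,da$ and $\int|\nabla f|^2\rho\,da$ are equivalent to those defined by a smooth invariant metric on $S$. So the Poincar\'e inequality holds, and there is a weak solution. It is smooth, because in each local model $L$ is the Laplacian of a smooth metric.
\end{proof}

\subsection{Scalar and Ricci curvature}

We use the standard formulas for torus-invariant metrics, see \cite[\S4.2]{Lott}. If $K$ is the Gauss curvature of $h$, then
\begin{equation}\label{eq:scal}
R_g=2K-2\Delta u-|\nabla u|^2-|A|^2-\tfrac14|d\alpha|_G^2,
\qquad |A|^2=h^{kl}\tr(A_kA_l).
\end{equation}
The mixed components of the Ricci tensor vanish if and only if the functions $\rho\,G_{ij}*d\alpha^j$ are constant. When $d\alpha=0$, the vertical part of the Ricci endomorphism is $-\rho^{-1}\dv(\rho A)$.

\begin{lemma}\label{lem:einstein}
If $g\in\cM_\beta$ is Einstein, then $d\alpha=0$ and
\begin{equation}\label{eq:vert}
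\dv(\rho A)=-4\rho\,\mathrm{Id},\qquad \Delta\rho=-12\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_1,K_2,K_3$ be the one-forms dual to a basis of the Killing fields in $\kt$. Up to sign, the constant $\rho\,G_{ij}*d\alpha^j$ equals $*_g(K_1\wedge K_2\wedge K_3\wedge dK_i)$. This function is smooth in the local models and vanishes on the $\Sigma_a$. Hence $d\alpha=0$. The first equation in \eqref{eq:vert} is then the vertical Einstein equation, and the second is its trace.
\end{proof}

We will also use the unnormalized action $\cS(g)=\int_S(R_g-12)\,dv_g$. An elementary computation gives
\begin{equation}\label{eq:scale}
\sup_{t>0}\cS(t^2g)=8\,\cV(g).
\end{equation}

\section{Proof of Theorem \ref{thm:1}}

Proposition \ref{prop:max} shows that an Einstein metric maximizes the action in its type. Proposition \ref{prop:comp} evaluates the action on a particular metric of that type.

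\subsection{Fixing the type}

\begin{lemma}\label{lem:convex}
Let $G,G'$ be positive definite matrix functions, and let $B=\frac12\log(G^{-1}G')$. Then
\[
|A'|^2\ \ge\ |A|^2+2\,h^{kl}\tr(A_k\,\p_lB).
\]
If equality holds at a point, then $dB=0$ there.
\end{lemma}

\begin{proof}
Choose a constant basis in which, at the given point, $G=\mathrm{Id}$ and $B=\operatorname{diag}(b_i)$. Fix one vector of an $h$-orthonormal frame, and evaluate all one-forms on it. Put $E=dB+[A,B]$, so that $\tr(AE)=\tr(A\,dB)$. Write $\delta=b_i-b_j$ and $\kappa=\delta/\sinh\delta\in(0,1]$.

Differentiating $G'=Ge^{2B}$, we find that the symmetric matrix $X=\frac12G'^{-1/2}\,dG'\,G'^{-1/2}$ has entries
\[
X_{ij}=A_{ij}\cosh\delta+\kappa^{-1}E_{ij}.
\]
Therefore
\[
X_{ij}^2-A_{ij}^2-2A_{ij}E_{ij}
=(X_{ij}-\kappa A_{ij})^2+(2\delta\coth\delta-1-\kappa^2)A_{ij}^2 .
\]
The last coefficient is non-negative, and vanishes only for $\delta=0$. Summing over $i,j$ and over the frame proves the inequality. Equality forces $\delta A_{ij}=0$ and $E_{ij}=0$, and so $dB=0$.
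\end{proof}

\begin{proposition}\label{prop:max}
Let $g\in\cM_\beta$ be Einstein, and let $g'\in\cM_\beta$ have the same type. Then
\[
\cS(g')\le\cS(g)=8\Vol(g).
\]
If equality holds, then $g'$ is equivariantly isometric to $g$.
\end{proposition}

\begin{proof}
Write $h'=e^{2f}h$ and $\rho'=\lambda\rho$. Here $\lambda>0$ is constant, and $f\in C^\infty(\Pi)$ by Lemma \ref{lem:bdry}. Let $B$ be as in Lemma \ref{lem:convex}, so that $\tr B=\log\lambda$. We apply \eqref{eq:scal} to both metrics and use $R_g=20$ and Lemma \ref{lem:convex}. This gives
\begin{equation}\label{eq:S1}
\frac{\cS(g')}{(2\pi)^3\lambda}\le\int_\Pi\Big(20-12e^{2f}-2\Delta f-2h^{kl}\tr(A_k\p_lB)\Big)\rho\,da .
\end{equation}
Green's formula and \eqref{eq:vert} give
\begin{equation}\label{eq:G1}
\int_\Pi\rho\,\Delta f\,da=-12\int_\Pi f\rho\,da+\int_{\p\Pi}f\,\p_\nu\rho\ ds_h .
\end{equation}

For the last term of \eqref{eq:S1} we need the boundary values of the one-form $\rho\tr(AB)$. In a local model $B=D^{-1}\hat BD$, where $\hat B=\frac12\log(\hat G^{-1}\hat G')$ is smooth. Since $\hat G\hat B\hat G^{-1}$ is the transpose of $\hat B$, we have
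\[
\tr(AB)=\tr(\hat B\,D^{-1}dD)+\tfrac12\tr(\hat B\,\hat G^{-1}d\hat G).
\]
Thus $\rho\tr(AB)$ is smooth up to the boundary in the coordinates $r_a$. By Lemma \ref{lem:bdry}(2), the diagonal entry of $\hat B$ corresponding to $w_a$ equals $f$ on $E_a$. So the value of $\rho\tr(AB)$ on $\nu$ is $f\,\p_\nu\rho$. Using \eqref{eq:vert} again,
\begin{equation}\label{eq:G2}
\int_\Pi h^{kl}\tr(A_k\p_lB)\,\rho\,da=4\log\lambda\int_\Pi\rho\,da-\int_{\p\Pi}f\,\p_\nu\rho\ ds_h .
\end{equation}

The boundary terms in \eqref{eq:G1} and \eqref{eq:G2} cancel. This is where we use that $g$ and $g'$ have the same cone angles. Hence
\begin{align*}
\cS(g')&\le(2\pi)^3\lambda\int_\Pi\big(20+24f-12e^{2f}-8\log\lambda\big)\rho\,da\\
&\le8\lambda(1-\log\lambda)\Vol(g)\ \le\ 8\Vol(g).
\end{align*}

Suppose that equality holds. Then $\lambda=1$, $f=0$, $d\alpha'=0$ and $B$ is constant. As $DBD^{-1}$ is bounded, each $w_a$ is an eigenvector of $B$, with eigenvalue $f|_{E_a}=0$. The $w_a$ span $\kt$, so $B=0$. Thus $h'=h$ and $G'=G$. The forms $\alpha$ and $\alpha'$ are closed, hence exact, and the two metrics differ by a translation of $\theta$ by a function on $\Pi^\circ$. This isometry extends to the completions.
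\end{proof}

\subsection{The K\"ahler comparison metric}\label{ss:comp}

Now let $g\in\cM_\beta$ be arbitrary. By \eqref{eq:m}, the vector \eqref{eq:xi} is
\[
\xi=\xi_g=\frac1\tau\sum_am_aw_a,\qquad\text{where}\qquad\tau=\frac13\sum_am_a .
\]
It lies in $C_0^*\cap\operatorname{conv}(3w_a)$. Complete it to a basis $(\xi,e_1,e_2)$ of determinant $\pm1$, with dual coordinates $(\theta^0,\theta^1,\theta^2)$. Write $w_a=(w_a^0,\bw_a)\in\R\times\R^2$ in this basis. Then
\begin{equation}\label{eq:close}
\sum_am_a\bw_a=0,\qquad\sum_am_aw_a^0=\tau .
\end{equation}

The cross section $\{p\in C\ |\ \langle p,\xi\rangle=1\}$ is the convex polygon
\[
Q=\{z\in\R^2\ |\ \langle z,\bw_a\rangle+w_a^0\ge0\text{ for all }a\},
\]
and $\vol(\xi)=2\pi^3|Q|$. In particular the $\bw_a$ turn exactly once around the origin, in steps of angle less than $\pi$. We orient $\Pi$ so that they turn counterclockwise along $\p\Pi$.

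By \eqref{eq:close}, the vectors $m_a(\bw_a^2,-\bw_a^1)$ are the consecutive edges of a convex polygon
\[
P=\{x\in\R^2\ |\ L_a(x)\ge0\text{ for all }a\},\qquad L_a(x)=\langle x,\bw_a\rangle+\mathrm{const}.
\]
The mixed area of $P$ and $Q$ is $\frac12\sum m_aw_a^0=\tau/2$. So the number in \eqref{eq:refined} is
\[
\mu=\frac{\tau^2}{4|P||Q|}.
\]

By Lemma \ref{lem:poisson} and \eqref{eq:close}, there is a map $y=(y^1,y^2):\Pi^\circ\to\R^2$ with
\begin{equation}\label{eq:y}
Ly=0,\qquad y-\sum_a\bw_a\log r_a\in C^\infty(\Pi,\R^2).
\end{equation}
The one-forms $\rho*dy^i$ are closed. By Lemma \ref{lem:bdry} they extend smoothly across the boundary and are invariant under the reflections. So there is $x\in C^\infty(\Pi,\R^2)$ with
\begin{equation}\label{eq:x}
dx_1=-\rho*dy^2,\qquad dx_2=\rho*dy^1 .
\end{equation}
Along $E_a$, with its positive unit speed parametrization, \eqref{eq:y} gives
\begin{equation}\label{eq:edge}
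\frac{dx}{ds_h}=\p_\nu\rho\cdot(\bw_a^2,-\bw_a^1).
\end{equation}
After a translation, $x$ therefore maps $\p\Pi$ homeomorphically onto $\p P$.

\begin{lemma}\label{lem:RKC}
The map $x:\Pi\to P$ is an orientation-preserving diffeomorphism of polygons.
\end{lemma}

\begin{proof}
By \eqref{eq:x}, every affine function $F$ of $x$ solves
\begin{equation}\label{eq:dual}
\dv(\rho^{-1}\nabla F)=0
\end{equation}
in $\Pi^\circ$, and it is continuous on $\Pi$. By the maximum principle, $x$ maps $\Pi^\circ$ into the interior of $P$. We show that $dx$ is invertible everywhere.

\emph{Interior points.} Suppose that $dF(p)=0$ for some non-constant affine $F$. By the Hartman--Wintner theorem \cite{HW}, a neighbourhood of $p$ is divided into at least four sectors on which $F-F(p)$ alternates in sign. By the maximum principle, every component of $\{F>F(p)\}$ meets $\p\Pi$. Since $P$ is convex, this set meets $\p\Pi$ in a connected arc. Hence it is connected, and the same holds for $\{F<F(p)\}$. Join two distinct positive sectors by a path in $\{F>F(p)\}$, and close the path through $p$. The resulting Jordan curve separates two negative sectors, which is a contradiction.

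\emph{Open edges.} Write $r=r_a$ and $L_a\circ x=r^2Y$, with $Y$ smooth on the polygon and positive in its interior. Equation \eqref{eq:dual} becomes
\[
\frac{\rho}{r^4}\dv\Big(\frac{r^4}{\rho}\nabla Y\Big)+c\,Y=0,
\qquad c=\frac{\rho}{r^2}\dv\big(\rho^{-1}\nabla r^2\big).
\]
The coefficient $c$ is smooth and even, by the parity argument of Lemma \ref{lem:poisson}. The weight $r^4/\rho$ is $r^3$ times a positive even function. If we regard $r$ as the radius in $\R^4$, then $Y$ is a non-negative solution of an elliptic equation with smooth coefficients on an open subset of $\R^4\times\R$. The strong maximum principle gives $Y>0$ on the edge. Together with \eqref{eq:edge}, this shows that $dx$ is invertible in the coordinates $(r^2,s)$.

\emph{Vertices.} Write $L_a\circ x=r_a^2Y_a$ and $L_{a+1}\circ x=r_{a+1}^2Y_{a+1}$. Along $E_{a+1}$, the function $\p_\nu\rho$ is a positive multiple of $r_a$ up to the vertex. Since $\bw_a$ and $\bw_{a+1}$ are independent, \eqref{eq:edge} shows that $Y_a\neq0$ at the vertex. In the same way $Y_{a+1}\ne0$ there.

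So $x$ is a local diffeomorphism which has degree one on the boundary. The lemma follows.
\end{proof}

From \eqref{eq:x} we have $dx_1\wedge dx_2=\rho^2\,dy^1\wedge dy^2$. So the $y^i$ are positively oriented local coordinates on $\Pi^\circ$. Write $h=h_{ij}\,dy^idy^j$ and set
\[
H_{ij}=\rho\,h_{ij}/\sqrt{\det(h_{kl})} .
\]
Then \eqref{eq:x} says that $dx_i=H_{ij}\,dy^j$, and we have $\det H=\rho^2$. As $H$ is symmetric, $y=\p U/\p x$ for a strictly convex function $U$ on the interior of $P$. By \eqref{eq:y} and Lemmas \ref{lem:bdry} and \ref{lem:RKC}, the function $U-\frac12\sum L_a\log L_a$ is smooth on $P$. Moreover $\det(D^2U)\prod L_a$ is smooth and positive on $P$.

These are the Guillemin--Abreu boundary conditions \cite{Ab,ACGT}. They are local and do not require the $\bw_a$ to be rational. They imply that the K\"ahler metric
\[
g_K=H_{ij}\,(dy^idy^j+d\theta^id\theta^j),\qquad \omega=dx_i\wedge d\theta^i\qquad(i,j=1,2),
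\]
is smooth in the local models defined by the $\bw_a$. They also imply that $H$ is smooth on $P$, and that on the edge $\{L_a=0\}$
\begin{equation}\label{eq:Hbc}
H\bw_a=0,\qquad d\big(H(\bw_a,\bw_a)\big)=2\,dL_a .
\end{equation}
The scalar curvature of $g_K$ is $s_K=-\p_{x_i}\p_{x_j}H_{ij}$. As in \cite{Don1}, the divergence theorem and \eqref{eq:Hbc} give
\begin{equation}\label{eq:sK}
\int_Ps_K\,dx=2\sum_am_a=6\tau .
\end{equation}

It remains to choose a connection. The Laplacian $\Delta_K=\p_{x_i}H_{ij}\p_{x_j}$ of $g_K$ satisfies
\[
(\Delta_KF)\,dx_1\wedge dx_2=d(\rho*dF)=(LF)\,\rho\,da ,
\]
and the ratio of $dx_1\wedge dx_2$ to $\rho\,da$ is a positive element of $C^\infty(\Pi)$. By Lemma \ref{lem:poisson} and \eqref{eq:close}, there is a function $k$ with
\begin{equation}\label{eq:k}
\Delta_Kk=\frac{\tau}{|P|},\qquad k+\sum_aw_a^0\log r_a\in C^\infty(\Pi).
\end{equation}
Put
\[
z_i=\frac{\p k}{\p y^i}=H_{ij}\frac{\p k}{\p x_j},\qquad \eta=d\theta^0+z_i\,d\theta^i .
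\]
By \eqref{eq:Hbc}, the map $z$ is smooth on $P$, and $\eta(w_a)=w_a^0+\langle z,\bw_a\rangle$ vanishes on $E_a$. Hence $\eta$ is smooth in the local models. For every constant $c>0$ we obtain a metric
\begin{equation}\label{eq:gc}
g_c=g_K+c^2\eta^2\ \in\ \cM_\beta .
\end{equation}
Its quotient metric $H_{ij}\,dy^idy^j$ is conformal to $h$, and its orbit volume function is $c\rho$. So \emph{$g_c$ has the same type as $g$.}

\subsection{The action of the comparison metric}

\begin{proposition}\label{prop:comp}
We have $\mu\ge1$ and
\[
\max_{c>0}\cV(g_c)=\vol(\xi_g)\sqrt{\frac{\mu^3}{2\mu-1}}\ \ge\ \vol(\xi_g).
\]
The last inequality is an equality if and only if $\mu=1$. In that case $d\eta=\zeta\omega$ for a constant $\zeta>0$, the maximum is attained at $c^2=2/\zeta$, and $g_c$ is homothetic to a toric Sasaki metric on $S$ with cone angles $2\pi\beta_a$.
\end{proposition}

\begin{proof}
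Let $Z=\p z/\p x$. The matrix $ZH$ is the Hessian of $k$ in the coordinates $y$, so it is symmetric. Hence $Z$ is diagonalizable with real eigenvalues, and $|d\eta|^2_{g_K}=\tr Z^2$. By O'Neill's formula,
\[
R_{g_c}=s_K-\tfrac12c^2\tr Z^2 .
\]

By \eqref{eq:k}, $\tr Z=\tau/|P|$. The map $z$ sends each edge of $P$ into the line containing the corresponding edge of $Q$, and so it sends vertices to vertices. Stokes' theorem then gives $\int_P\det Z\,dx=|Q|$. Therefore
\[
N:=\int_P\tr Z^2\,dx=\frac{\tau^2}{|P|}-2|Q|=2|Q|(2\mu-1).
\]
Since $\tr Z^2\ge\frac12(\tr Z)^2$, we have $N\ge\tau^2/(2|P|)$. This is Minkowski's inequality $\mu\ge1$. Equality holds if and only if $Z=\zeta\,\mathrm{Id}$, with $\zeta=\tau/(2|P|)$.

Using \eqref{eq:sK}, we get
\[
\int_SR_{g_c}\,dv=(2\pi)^3c\,\big(6\tau-\tfrac12c^2N\big),\qquad\Vol(g_c)=(2\pi)^3c\,|P| .
\]
Hence
\[
\cV(g_c)=(2\pi)^3\,|P|^{-3/2}\,c\,\Big(\frac{6\tau-c^2N/2}{20}\Big)_+^{5/2}.
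\]
The maximum is attained at $c^2=2\tau/N$, where it equals
\[
(2\pi)^3\frac{\sqrt2\,\tau^3}{32\,N^{1/2}|P|^{3/2}}=2\pi^3|Q|\sqrt{\frac{\mu^3}{2\mu-1}} .
\]
We have $2\pi^3|Q|=\vol(\xi_g)$. Also $\mu^3-(2\mu-1)=(\mu-1)(\mu^2+\mu-1)$, which is positive for $\mu>1$.

If $\mu=1$, then $z=\zeta x+\mathrm{const}$. So $d\eta=\zeta\omega$ and $2\tau/N=2/\zeta$. Moreover $\eta$ is a contact form whose moment map $z$ identifies $\Pi$ with the cross section $Q$ of $C$. Hence $\eta$ defines the given toric contact structure, up to an equivariant diffeomorphism. A constant multiple of $g_c$ is then a Sasaki metric, with transversal symplectic potential of Guillemin type.
\end{proof}

\begin{lemma}\label{lem:V}
$V(\beta)$ is the maximum of $\Vol(g_{\beta'})$ over all $\beta'\in\cB$ with $\beta_a'\le\beta_a$ for every $a$.
\end{lemma}

\begin{proof}
Let $\beta'_a=\langle\gamma',v_a\rangle\le\beta_a$. Every $\xi\in\operatorname{conv}(3w_a)$ satisfies $\langle\gamma',\xi\rangle\le3$. By homogeneity, $\vol(\xi)\ge\Vol(g_{\beta'})$.

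Conversely, let $\xi_0$ attain the minimum in \eqref{eq:V}. The covector $-d\vol(\xi_0)$ is a positive multiple of the barycenter of the cross section of $C$ defined by $\xi_0$ \cite{MSY}. So it lies in the interior of $C$. Let $\gamma'$ be its multiple with $\langle\gamma',\xi_0\rangle=3$. Minimality of $\xi_0$ gives $\langle\gamma',w_a\rangle\le1$ for all $a$. Thus $\beta'_a=\langle\gamma',v_a\rangle$ defines an element of $\cB$ with $\beta'_a\le\beta_a$. By convexity, $\xi_0$ is the Reeb vector of $g_{\beta'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $g$ be Einstein, and let $g_c$ be its comparison metric with the optimal value of $c$. By \eqref{eq:scale} and Propositions \ref{prop:max} and \ref{prop:comp},
\[
\Vol(g)\ \ge\ \cV(g_c)=\vol(\xi_g)\sqrt{\frac{\mu^3}{2\mu-1}}\ \ge\ \vol(\xi_g)\ \ge\ V(\beta).
\]
This proves both the inequality of the theorem and \eqref{eq:refined}.

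Suppose that $\Vol(g)=V(\beta)$. Then $\mu=1$, so $g_c$ is homothetic to a toric Sasaki metric. By the equality case of Proposition \ref{prop:max}, $g$ is equivariantly isometric to a multiple of $g_c$. An Einstein Sasaki five-manifold has $\Ric=4g$, so this multiple is the Sasaki metric itself. By \cite{dBL}, $\beta\in\cB$ and $g$ is isometric to $g_\beta$. Conversely, $\Vol(g_\beta)=V(\beta)$ for $\beta\in\cB$.
\end{proof}

\begin{remark}
For smooth metrics, Bishop's inequality gives $\Vol(g)\le\pi^3$. By \eqref{eq:refined}, the vectors $\xi_g$ of all invariant Einstein metrics on $S$ then lie in an explicit compact subset of the Reeb cone, and $\mu$ is uniformly bounded.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}

\subsection{The min-max value}

Item (1) follows from Proposition \ref{prop:max} and \eqref{eq:scale}. Item (2) follows from Proposition \ref{prop:comp}, because the construction of Section \ref{ss:comp} applies to every metric in $\cM_\beta$. If $\beta\in\cB$, then by (1) the supremum of $\cV$ over the type of a Sasaki-Einstein metric is $V(\beta)$. It remains to show that every minimizing type contains such a metric.

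Let $\mathfrak c$ be a type with $\sup_{\mathfrak c}\cV=V(\beta)$. Since $\langle\gamma,\xi\rangle=3$, in Section \ref{ss:comp} we may take $e_1,e_2\in\ker\gamma$. Then $w_a^0=1/3$ for all $a$. The optimal comparison metric $g_c$ has $\cV(g_c)\ge V(\beta)$. So it maximizes $\cV$ on $\mathfrak c$, and it has $\mu=1$.

By \eqref{eq:scale}, a constant multiple of $g_c$ maximizes $\cS$ on $\mathfrak c$. Multiply its quotient metric by $e^{2tf}$, with $f$ compactly supported in $\Pi^\circ$. This does not change the type. By \eqref{eq:scal}, the vanishing of the first variation means that
\[
\int_\Pi(\Delta f+12f)\rho\,da=0
\]
for all such $f$, where $\Delta$ and $da$ now refer to the maximizing metric. Thus $\Delta\rho=-12\rho$, which says that $\Delta_Ku$ is constant.

By \eqref{eq:k} and Lemma \ref{lem:bdry}, the function $u+3k$ belongs to $C^\infty(\Pi)$. Its Laplacian $\Delta_K(u+3k)$ is constant, so the function itself is constant. The Ricci form of $g_K$ is therefore
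\[
-d\Big(\frac{\p u}{\p y^i}\Big)\wedge d\theta^i=3\,dz_i\wedge d\theta^i=3\zeta\,\omega .
\]
With $c^2=2/\zeta$, O'Neill's formulas give the Ricci curvature of $g_c$. It is $3\zeta-\frac12c^2\zeta^2=2\zeta$ on $\ker\eta$, and $c^2\zeta^2=2\zeta$ along $\xi$, and the mixed components vanish. So $g_c$ is homothetic to a Sasaki-Einstein metric. This completes the proof. \qed

\subsection{Conformal point of view}

\begin{proof}[Proof of Corollary \ref{cor:3}]
The implication (1)$\Rightarrow$(3) is clear, and (2)$\Rightarrow$(1) is the equality case of Theorem \ref{thm:1}.

Assume (3), and let $g_0$ be the Futaki--Ono--Wang metric. By Lemma \ref{lem:bdry}(1) and Schwarz reflection, the conformal equivalence extends smoothly across the edges and vertices, and commutes with the reflections. It therefore lifts to an equivariant diffeomorphism of $S$. After pulling back $g_0$, we may assume that $h$ and $h_0$ are conformal.

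The function $\psi=(\rho_0/\rho)^{1/3}$ is smooth and positive on $S$, and $\psi^2g$ has the type of $g_0$. A compact Einstein metric minimizes the normalized action in its conformal class, by Obata's theorem \cite{Ob} and the solution of the Yamabe problem \cite{LP}. Together with Theorem \ref{thm:2}(1), this gives
\[
\Vol(g)=\cV(g)\le\cV(\psi^2g)\le\cV(g_0)=V(\beta),
\]
which is (2).
\end{proof}

\section{Examples}

\subsection{Circle bundles over $S^2\times S^2$}

Let $p\ge q>0$ be coprime integers, and take
\[
v_1=(1,0,0),\quad v_2=(0,1,0),\quad v_3=(-1,0,p),\quad v_4=(0,-1,q).
\]
Then $S$ is the circle bundle over $S^2\times S^2$ with Euler class $(p,q)$. The vector $\beta=(1,1,1,1)$ lies in $\cB$ only when $p=q=1$. We have $\vol(0,0,t)=2\pi^3pq/t^3$. By symmetry and strict convexity, the minimum in \eqref{eq:V} is attained on this axis, at $t=3p/2$. So every smooth invariant Einstein metric on $S$ satisfies
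\[
\Vol(g)\ge\frac{16\pi^3q}{27p^2}.
\]
The right hand side is the volume of the Sasaki-Einstein metric with $\beta'=(1,q/p,1,q/p)$.

The homogeneous Einstein metric on $S$ \cite{WZ} has the form \eqref{eq:gc}, with $g_K$ a product of round spheres, and it is its own comparison metric. So it gives equality in \eqref{eq:refined}, with $\mu>1$ unless $p=q$. The refined inequality is therefore sharp also outside the angles' cone.

\subsection{Links over del Pezzo surfaces}

Let $S$ be the unit circle bundle in the canonical bundle of the blow-up of $\mathbb{CP}^2$ at one, two or three torus-fixed points. The Sasaki-Einstein volumes are, respectively,
\[
\frac{46+13\sqrt{13}}{324}\,\pi^3,\qquad\frac{59+11\sqrt{33}}{486}\,\pi^3,\qquad\frac29\,\pi^3 ,
\]
see \cite{MSY} for the first two. By Theorem \ref{thm:1}, any other invariant Einstein metric on these manifolds has strictly larger volume.

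In the third case the moment cone has a symmetry of order six, which permutes the facets cyclically and preserves the Sasaki-Einstein metric. A conformal hexagon with such an automorphism is regular. By Corollary \ref{cor:3}, the Sasaki-Einstein metric is the only Einstein metric invariant under both $\bT$ and this symmetry.

\subsection{Dimension seven}

B\"ohm \cite{Bo} constructed infinitely many non-round Einstein metrics on $S^7$ that are invariant under $SO(4)\times SO(4)$. In particular they are invariant under the standard action of the four-torus. By Bishop's theorem, their volumes are strictly smaller than that of the round Sasaki-Einstein metric with the same Einstein constant. So Theorem \ref{thm:1} has no direct analogue in dimension seven.

\begin{thebibliography}{99}

\bibitem{Ab} {\scshape M. Abreu}, \emph{K\"ahler metrics on toric orbifolds}, J. Differential Geom. {\bf 58} (2001), 151--187.

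\bibitem{AN} {\scshape G. Alessandrini, V. Nesi}, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. {\bf 158} (2001), 155--171.

\bibitem{ACGT} {\scshape V. Apostolov, D. M. J. Calderbank, P. Gauduchon, C. T{\o}nnesen-Friedman}, \emph{Hamiltonian 2-forms in K\"ahler geometry, II}, J. Differential Geom. {\bf 68} (2004), 277--345.

\bibitem{Bo} {\scshape C. B\"ohm}, \emph{Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces}, Invent. Math. {\bf 134} (1998), 145--176.

\bibitem{dBL} {\scshape M. de Borbon, E. Legendre}, \emph{Toric Sasaki-Einstein metrics with conical singularities}, Selecta Math. {\bf 28} (2022).

\bibitem{BL} {\scshape K. Broder, R. A. Lafuente}, \emph{$\mathsf T^2$-invariant Einstein metrics on closed 4-manifolds}, arXiv:2610.18219.

\bibitem{CD} {\scshape X. Chen, C. Dong}, \emph{Einstein metrics with torus symmetry on $S^4$ and $\R^4$}, arXiv:2610.12210.

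\bibitem{CS} {\scshape A. C.-P. Chu, D. Stern}, \emph{A variational construction for Einstein metrics on connected sums of $S^2\times S^2$}, arXiv:2610.29882.

\bibitem{CLPP} {\scshape M. Cveti\v c, H. L\"u, D. N. Page, C. N. Pope}, \emph{New Einstein-Sasaki and Einstein spaces from Kerr-de Sitter}, arXiv:hep-th/0505223.

\bibitem{Don1} {\scshape S. K. Donaldson}, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. {\bf 62} (2002), 289--349.

\bibitem{Don2} {\scshape S. K. Donaldson}, \emph{A generalised Joyce construction for a family of nonlinear partial differential equations}, J. G\"okova Geom. Topol. {\bf 3} (2009), 1--8.

\bibitem{FOW} {\scshape A. Futaki, H. Ono, G. Wang}, \emph{Transverse K\"ahler geometry of Sasaki manifolds and toric Sasaki-Einstein manifolds}, J. Differential Geom. {\bf 83} (2009), 585--636.

\bibitem{HW} {\scshape P. Hartman, A. Wintner}, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. {\bf 75} (1953), 449--476.

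\bibitem{HSY} {\scshape Y. Hashimoto, M. Sakaguchi, Y. Yasui}, \emph{New infinite series of Einstein metrics on sphere bundles from AdS black holes}, arXiv:hep-th/0402199.

\bibitem{LP} {\scshape J. M. Lee, T. H. Parker}, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. {\bf 17} (1987), 37--91.

\bibitem{Ler} {\scshape E. Lerman}, \emph{Contact toric manifolds}, J. Symplectic Geom. {\bf 1} (2003), 785--828.

\bibitem{LS} {\scshape M. Li, S. Sun}, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.

\bibitem{Liu} {\scshape T. Liu}, \emph{Toric Einstein 4-manifolds with non-negative sectional curvature}, preprint (2025).

\bibitem{Lott} {\scshape J. Lott}, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. {\bf 85} (2010), 485--534.

\bibitem{MSY} {\scshape D. Martelli, J. Sparks, S.-T. Yau}, \emph{The geometric dual of $a$-maximisation for toric Sasaki-Einstein manifolds}, Comm. Math. Phys. {\bf 268} (2006), 39--65.

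\bibitem{Ob} {\scshape M. Obata}, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. {\bf 6} (1971), 247--258.

\bibitem{Oz} {\scshape T. Ozuch}, \emph{Positive Einstein metrics on infinitely many four-manifolds}, arXiv:2610.08052.

\bibitem{SZ} {\scshape R. Schoen, X. Zhou}, \emph{Convexity of reduced energy and mass angular momentum inequalities}, Ann. Henri Poincar\'e {\bf 14} (2013), 1747--1773.

\bibitem{WZ} {\scshape M. Wang, W. Ziller}, \emph{Einstein metrics on principal torus bundles}, J. Differential Geom. {\bf 31} (1990), 215--248.

\end{thebibliography}

\end{document}
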